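\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cA}{{\cal A}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{Star-shaped domains and the inverse problem\\ for ergodic Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all densities of states and Lyapunov exponents $\gamma$ of bounded ergodic Jacobi matrices with finite $\gamma$: the Thouless formula and the inequality $\gamma\ge0$ are the only restrictions. This was known for stationary matrices, without ergodicity. Our matrices have pure point spectrum where $\gamma>0$, which allows us to prescribe mobility edges as well. The construction can be pictured in terms of the star-shaped domain generated by a logarithmic potential and an inverse distribution function, together with averaging along rays.
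\end{abstract}

\section{Introduction. Statement of results}

We begin with two known theorems on random Jacobi matrices
$$
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad u\in\ell^2(\Z),\quad a_n\ge0,\ b_n\in\R .
$$
Let $S$ be the shift $(a_n,b_n)\mapsto(a_{n+1},b_{n+1})$, and let $\mu_{J,n}$ be the spectral measure of $J$ and the $n$th basis vector.

\begin{definition}
A stationary family is an $S$-invariant probability measure $P$ on a norm bounded set of Jacobi matrices, such that $\E_P\log a_0>-\infty$. It is an ergodic family if $P$ is ergodic.
\end{definition}

The transfer matrices are
$$
B_n(z)=\frac1{a_n}\begin{pmatrix}z-b_n&-1\\ a_n^2&0\end{pmatrix},\qquad
T_{m,n}=B_{n-1}\cdots B_m\ \ (m<n),\qquad T_{n,n}=I .
$$
A stationary family has a {\it density of states} $\kappa_P$, a mean coupling $A_P$ and a {\it Lyapunov exponent} $\gamma_P$:
$$
\kappa_P=\E_P\,\mu_{J,0},\quad A_P=\exp\E_P\log a_0,\quad
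\gamma_P(z)=\lim_{n\to\infty}\frac1n\,\E_P\log\|T_{0,n}(z)\| .
$$
Since $\det B_n=1$, we have $\gamma_P\ge0$.

\medskip\noindent
{\bf Theorem A} (Thouless formula; see \cite{CS}, \cite{CK}, \cite{HR}) {\em For every stationary family and every $z\in\C$,
$$\gamma_P(z)=\int\log|z-t|\,d\kappa_P(t)-\log A_P .$$}

\begin{definition}
Let $\kappa$ be a compactly supported probability measure on $\R$, and $A>0$. The pair $(\kappa,A)$ is admissible if
\begin{equation}\label{eq:adm}
\gamma(z):=\int\log|z-t|\,d\kappa(t)-\log A\ge0\quad\forall z\in\C .
\end{equation}
\end{definition}

Thus $(\kappa_P,A_P)$ is always admissible. The study of the converse was started by Kotani \cite{K2} for Schr\"odinger operators on the line. For Jacobi matrices the result is the following.

\medskip\noindent
{\bf Theorem B} (Carmona and Kotani \cite{CK}; see also Hur and Remling \cite{HR}) {\em Every admissible pair equals $(\kappa_P,A_P)$ for some stationary family $P$.}

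\medskip
Ergodicity is what makes $\kappa_P$ and $\gamma_P$ describe an individual matrix, and Theorem B does not provide it. It only represents $\gamma$ as an average of Lyapunov exponents of ergodic families, which may all differ from $\gamma$. This leaves the question: {\sl can the family be chosen ergodic?}

The answer is affirmative if $\gamma$ vanishes on $\supp\kappa$, because then the ergodic components cannot have different exponents; see \cite{CK}, \cite{HR}. Certain regular $\kappa$ with small $A$ are covered by the almost periodic constructions of Craig \cite{Cr} and P\"oschel \cite{Po}, and further examples come from Gibbs ensembles of the Toda lattice \cite{Sp}. As far as we know, the general question has remained open. We answer it with no additional assumption.

\begin{theo}\label{th:1}
Every admissible pair equals $(\kappa_P,A_P)$ for some ergodic family $P$.
\end{theo}

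In particular, a compactly supported probability measure $\kappa$ on $\R$ is the density of states of an ergodic family if and only if $\int\log|z-t|\,d\kappa(t)$ is bounded below. Also, the Lyapunov exponents of ergodic families form a convex set.

The construction controls the spectral type.

\begin{theo}\label{th:2}
The family in Theorem \ref{th:1} can be chosen so that, almost surely, all the measures $\mu_{J,n}$ are pure point on the set $\{x\in\R:\gamma(x)>0\}$.
\end{theo}

This complements the following classical description.

\medskip\noindent
{\bf Theorem C} (Ishii, Pastur, Kotani \cite{K1}; for Jacobi matrices see \cite{Si}, \cite{Mi}, \cite{CK}) {\em For an ergodic family, almost surely, the spectrum is $\supp\kappa_P$ and the absolutely continuous spectrum is the essential closure of $\{x\in\R:\gamma_P(x)=0\}$. The spectrum is purely absolutely continuous on any open interval where $\gamma_P=0$.}

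\begin{theo}\label{th:3}
Let $Z\subset\Sigma$ be compact subsets of $\R$, $\Sigma\ne\emptyset$. An ergodic family with spectrum $\Sigma$ and absolutely continuous spectrum $Z$ exists if and only if $\Sigma$ has positive capacity, and $Z$ has positive length, in every neighborhood of each of its points. The family can be chosen with pure point spectrum outside $Z$.
\end{theo}

For example, the spectrum can be a segment, purely absolutely continuous inside finitely many given subsegments and pure point on the rest. Exact mobility edges are known for particular quasi-periodic models, see \cite{W}; here they can be put anywhere.

Our last theorem uses results from Rashkovskii's treatment of the $\log\log$-theorems \cite{R}, which in turn develops a method of B.Ya.~Levin. A domain is {\it strictly star-shaped} if it has the form $\{re^{i\theta}:r<r(\theta)\}$ with a positive continuous $2\pi$-periodic function $r(\theta)$. Let $k$ be an increasing homeomorphism of $[0,1]$, extended to $\R$ by constants. Its inverse belongs to the class $\cA[0,1]$ of \cite{R} if
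$$
\lim_{\delta\to0}\ \sup_x\int_0^\delta\frac{k(x+t)-k(x-t)}t\,dt=0 .
$$

\noindent
{\bf Theorem D} (\cite{R}, Proposition 2, Theorem 5 and its proof) {\em {\rm (i)} The potential $\int\log|x-t|\,dk(t)$ is continuous if and only if $k^{-1}\in\cA[0,1]$.

{\rm (ii)} Let $F$ map the unit disk $\D$ conformally onto a strictly star-shaped domain, $F(0)=0$. Then $\Theta(\psi)=\arg F(e^{i\psi})$ is continuous and strictly increasing, and
$$
-\log\left|\frac{F(\zeta)}{\zeta F'(0)}\right|=\frac1\pi\int_{-\pi}^{\pi}\log|e^{i\psi}-\zeta|\,d\Theta(\psi),\qquad|\zeta|\le1 .
$$}

The function $k_P(x)=\kappa_P((-\infty,x])$ is called the {\it integrated density of states}. Theorems \ref{th:1} and D give

\begin{theo}\label{th:4}
{\rm (i)} An increasing homeomorphism $k$ of $[0,1]$ is the integrated density of states of an ergodic family with continuous Lyapunov exponent if and only if $k^{-1}\in\cA[0,1]$.

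{\rm (ii)} For every continuous $h\ge0$ on $[0,1]$ there is an ergodic family with spectrum $[-2,2]$ such that $\gamma_P=h\circ k_P$ on $[-2,2]$.
\end{theo}

Let us give a geometric picture of the proof of Theorem \ref{th:1}. Let $\nu$ be the inverse of the distribution function of $\kappa$. As in \cite{R}, compose the potential with $\nu$ and consider the star-shaped set
\begin{equation}\label{eq:omega}
\Omega=\{re^{i\theta}:\ r<\exp[-\gamma(\nu(|\theta|/\pi))],\ |\theta|\le\pi\}.
\end{equation}
Admissibility gives $\Omega\subset\D$. We draw $N$ equally spaced rays in the upper half-plane and choose on each of them a random point between $\Omega$ and the unit circle. The ray determines an eigenvalue of an $N\times N$ Jacobi matrix, and the modulus of the point determines its spectral weight. In \cite{R}, estimates are obtained by averaging over dilations of $\Omega$; we average along each ray separately. As $N\to\infty$, this yields the inequality $\gamma\,d\kappa'\le\gamma'\,d\kappa$ for the data $\kappa',\gamma'$ of almost every ergodic component of the limit. An energy argument then shows that $\gamma'=\gamma$.

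Conformal maps of this kind entered spectral theory with Marchenko and Ostrovskii \cite{MO}, and were applied to stationary Jacobi matrices in \cite{HR}. Our averaging is analogous to Wegner's estimate \cite{We}, with spectral weights in place of the potential. Linear relations between $\kappa$ and $\gamma$ occur in the thermodynamics of the Toda lattice \cite{Sp} and of soliton gases, where they have been studied by energy methods \cite{KT}. Theorem B is not used below.

\section{Construction of the family}

Fix an admissible pair $(\kappa,A)$. The substitution $J\mapsto cJ+d$, $c>0$, moves $\kappa$ by an affine map and multiplies $A$ by $c$. So in Sections 2--5 we assume $\supp\kappa\subset[0,1]$. Then $0\le\gamma\le\log(1/A)$ on $[0,1]$.

By (\ref{eq:adm}), $\kappa$ has no atoms, so its distribution function $k$ is continuous. The function $\nu(y)=\min\{t:k(t)\ge y\}$, $0<y<1$, is strictly increasing and carries Lebesgue measure to $\kappa$.

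Let $\tau,\xi_0,\dots,\xi_{N-1}$ be independent and uniformly distributed on $(0,1)$. For $0\le j<N$, put
\begin{equation}\label{eq:nodes}
y_j=\frac{j+\tau}N,\qquad x_j=\nu(y_j),\qquad w_j=\exp\{-2N\gamma(x_j)\,\xi_j\}.
\end{equation}
The measure $\lambda_N=N^{-1}\sum_j\delta_{x_j}$ satisfies $\E\lambda_N=\kappa$. For every $\tau$, its distribution function differs from $k$ by at most $1/N$.

Let $p_0,\dots,p_{N-1}$ be the orthonormal polynomials of the measure $\sum_jw_j\delta_{x_j}$, and let $J^N$ be the matrix of multiplication by $x$ in this basis. It is a Jacobi matrix with $a_0,\dots,a_{N-2}>0$, eigenvalues $x_j$ and orthonormal eigenvectors
$$\psi_j(n)=\sqrt{w_j}\,p_n(x_j),\qquad 0\le n<N .$$

\begin{lemma}\label{lem:prod}
The entries of $J^N$ satisfy $a_0\cdots a_{N-2}\ge A^N/N$.
\end{lemma}

{\it Proof.} Let $\Pi_j=\prod_{i\ne j}|x_j-x_i|$. By monotonicity of $\nu$, the inequality $|x_j-x_i|\ge|x_j-\nu(y)|$ holds for $y\in(y_{i-1},y_i)$ if $i>j$, and for $y\in(y_i,y_{i+1})$ if $i<j$. All these distances are at most $1$, so
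$$
\log\Pi_j\ge N\int_{y_0}^{y_{N-1}}\log|x_j-\nu(y)|\,dy\ge N\int_0^1\log|x_j-\nu(y)|\,dy .
$$
The last expression equals $N(\gamma(x_j)+\log A)$. Hence $w_j\Pi_j^2\ge A^{2N}$.

The corner entry of $(z-J^N)^{-1}$ is $a_0\cdots a_{N-2}/\prod_i(z-x_i)$. Taking residues, we get $|\psi_j(0)\psi_j(N-1)|=a_0\cdots a_{N-2}/\Pi_j$. Moreover, $\psi_j(0)^2=w_j/\sum_iw_i\ge w_j/N$. Therefore
$$
1=\sum_j\psi_j(N-1)^2\le(a_0\cdots a_{N-2})^2\sum_j\frac N{w_j\Pi_j^2}\le(a_0\cdots a_{N-2})^2N^2A^{-2N}.
$$
\qed

Let $\cJ$ be the set of Jacobi matrices on $\ell^2(\Z)$ with $0\le J\le I$. It is a compact metrizable space under entrywise convergence. The measures $\mu_{J,n}$ depend weakly continuously on $J\in\cJ$, since their moments are polynomials in the entries.

Extend $J^N$ by zeros to an element of $\cJ$. Let $P_N$ be the law of $S^nJ^N$, where $n$ is uniformly distributed on $\{0,\dots,N-1\}$ and independent of $J^N$. Let $P$ be a weak limit of a subsequence of $P_N$. From now on, $N\to\infty$ along this subsequence.

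\begin{proposition}\label{prop:1}
$P$ is a stationary family with $\kappa_P=\kappa$ and $A_P\ge A$.
\end{proposition}

{\it Proof.} The shift changes $P_N$ by at most $2/N$ in variation, so $P$ is invariant. Next, $\E_{P_N}\mu_{J,0}=\E\lambda_N=\kappa$, which gives $\kappa_P=\kappa$. By Lemma \ref{lem:prod}, for $0<\eta<1$,
$$\E_{P_N}\log\max\{a_0,\eta\}\ge\log A+N^{-1}\log(\eta/N).$$
Let $N\to\infty$ and then $\eta\to0$. \qed

We will show that almost every ergodic component of $P$ has the properties stated in Theorems \ref{th:1} and \ref{th:2}.

\section{Averaging along a ray}

For $J\in\cJ$ and $L\ge1$, put
$$
\kappa_{J,L}=\frac1L\sum_{i=0}^{L-1}\mu_{J,i},\qquad A_{J,L}=(a_0\cdots a_{L-1})^{1/L},\qquad\sigma_L(J)=(\kappa_{J,L},A_{J,L}).
$$
Then $\sigma_L$ maps $\cJ$ continuously to the compact space $X$ of pairs consisting of a probability measure on $[0,1]$ and a number in $[0,1]$. The distance between $(\kappa',A')$ and $(\kappa'',A'')$ in $X$ is taken to be
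$$
\sup\Big\{\int f\,d(\kappa'-\kappa''):\ |f|\le1,\ {\rm Lip}\,f\le1\Big\}+|A'-A''| .
$$

Consider a block of $J^N$ of length $L$ starting at $n$, where $n\ge1$ and $n+L\le N-2$. Put
$$
q_j(n)=\sum_{i<n}\psi_j(i)^2,\qquad m_j=m_j(n,L)=q_j(n+L)-q_j(n).
$$
Then $0\le m_j\le1$, $\sum_jm_j=L$, and
\begin{equation}\label{eq:block}
\kappa_{S^nJ^N,L}=\frac1L\sum_jm_j\,\delta_{x_j}.
\end{equation}
Each site belongs to at most $L$ blocks, so the sum of the measures (\ref{eq:block}) over $n$ is at most $N\lambda_N$. Consequently, for every $f\in C[0,1]$,
\begin{equation}\label{eq:approx}
\frac1N\sum_n\E\int|f-\gamma|\,d\kappa_{S^nJ^N,L}\le\|f-\gamma\|_{L^1(\kappa)} .
\end{equation}
This will allow us to deal with discontinuous $\gamma$.

Since $\psi_j(0)\psi_j(N-1)\ne0$, we have $0<q_j(n)<1$ for $1\le n\le N-1$. Whenever $1\le n<n+L\le N-1$, define
\begin{equation}\label{eq:g}
g_j(n,L)=\log\frac{q_j(n+L)}{q_j(n)}+\log\frac{1-q_j(n)}{1-q_j(n+L)}\ \ge0 .
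\end{equation}

\begin{lemma}\label{lem:one}
Fix the nodes and all the weights except $w=w_j$, and let $w$ run over $(0,\infty)$. Then the numbers $g_j(\cdot,\cdot)$ do not depend on $w$, and
\begin{equation}\label{eq:int}
\int_0^\infty m_j\,\frac{dw}w=g_j(n,L),\qquad\int_0^\infty m_j(1-m_j)\,\frac{dw}w\le2 .
\end{equation}
Moreover, $\sigma_L(S^nJ^N)$ stays in a set of diameter at most
\begin{equation}\label{eq:osc}
\frac4L+\frac{g_j(n,1)+g_j(n+L,1)}{2L}.
\end{equation}
\end{lemma}

{\it Proof.} We use the standard formulas for adding a point mass to a measure. For $1\le l\le N-1$, let $v_i=(1,x_i,\dots,x_i^{l-1})^t$ and $G_l=\sum_iw_iv_iv_i^t$, so that $q_i(l)=w_iv_i^tG_l^{-1}v_i$. The matrix $G_l'=G_l-wv_jv_j^t$ is positive definite and independent of $w$. With $K_l=v_j^t(G_l')^{-1}v_j>0$, we have
\begin{equation}\label{eq:rank}
q_j(l)=\frac{wK_l}{1+wK_l},\qquad\det G_l=(1+wK_l)\det G_l' .
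\end{equation}
Hence $K_l$ is nondecreasing in $l$, and $g_j(n,L)=\log(K_{n+L}/K_n)$. The first relation in (\ref{eq:int}) follows by integrating (\ref{eq:rank}). For the second one, observe that
$$m_j(1-m_j)\le q_j(n)(1-q_j(n))+q_j(n+L)(1-q_j(n+L)),$$
and that each term on the right has integral $1$ with respect to $dw/w$.

As $w$ increases, $q_j(l)$ increases by less than $1$, and all the other $q_i(l)$ do not increase. Their sum is always $l$. So the vector $(q_i(l))_i$ moves by at most $2$ in the $\ell^1$ norm, and the measure (\ref{eq:block}) moves by at most $4/L$ in variation.

Finally,
$$
(a_n\cdots a_{n+L-1})^2=\frac{\det G_{n+L+1}}{\det G_{n+L}}\cdot\frac{\det G_n}{\det G_{n+1}} .
$$
By (\ref{eq:rank}), this is a constant multiple of $R_{n+L}/R_n$, where
$$R_l=\frac{1+wK_{l+1}}{1+wK_l},\qquad 0\le\log R_l\le g_j(l,1).$$
Thus the oscillation of $\log A_{S^nJ^N,L}$ is at most the second term in (\ref{eq:osc}). The same is true for $A_{S^nJ^N,L}$ itself, because it does not exceed $1$. \qed

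Let $\E_j$ denote integration in $\xi_j$ alone. By (\ref{eq:nodes}), for every finite Borel function $V\ge0$,
\begin{equation}\label{eq:ray}
\gamma(x_j)\,\E_jV(w_j)\le\frac1{2N}\int_0^\infty V(w)\,\frac{dw}w .
\end{equation}
This holds trivially when $\gamma(x_j)=0$.

To compare $g_j$ with a Lyapunov exponent, put
$$
M_L(x,J)=\sum_{i=-1}^{L+1}\big(\|T_{-1,i}(x)\|^2+\|T_{i,L+1}(x)\|^2\big),\qquad x\in[0,1],\ J\in\cJ,
$$
and $M_L=\infty$ if one of $a_{-1},\dots,a_L$ vanishes. Note that $1/a_i\le\|B_i(x)\|\le2/a_i$, and that $\|T^{-1}\|=\|T\|$ for unimodular $2\times2$ matrices. Since $B_i=T_{-1,i+1}T_{-1,i}^{-1}$, we get
\begin{equation}\label{eq:M}
\max_{-1\le i\le L}a_i^{-1}\le M_L\le2(L+3)\prod_{i=-1}^L(2/a_i)^2 .
\end{equation}
In particular, $M_L$ is a continuous map of $[0,1]\times\cJ$ to $[1,\infty]$.

\begin{lemma}\label{lem:transfer}
For all $j$, we have $g_j(n,L)\le2\log M_L(x_j,S^nJ^N)$. For all but at most $3L$ indices $j$, we have $g_j(n,L)\le\log\big(2M_L(x_j,S^nJ^N)\big)$.
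\end{lemma}

{\it Proof.} The vectors $Y_i=(\psi_j(i),a_{i-1}\psi_j(i-1))^t$ satisfy $Y_{i+1}=B_i(x_j)Y_i$ for $0\le i\le N-2$. Also,
$$|Y_{n-1}|^2\le q_j(n),\qquad|Y_{n+L+1}|^2\le1-q_j(n+L).$$
Expressing $Y_n,\dots,Y_{n+L-1}$ through either of these two vectors, we see that both numbers
$$1+\frac{m_j}{q_j(n)},\qquad1+\frac{m_j}{1-q_j(n+L)}$$
are at most $M_L(x_j,S^nJ^N)$. By (\ref{eq:g}), their product is $\exp g_j(n,L)$.

The two denominators add up to $1-m_j$. So if $m_j\le1/3$, one of the two numbers is at most $2$. Since $\sum_jm_j=L$, there are at most $3L$ indices with $m_j>1/3$. \qed

\section{Proof of Theorem \ref{th:1}}

By Birkhoff's theorem and Proposition \ref{prop:1}, the limit
$$\sigma(J)=(\kappa_J,A_J)=\lim_{L\to\infty}\sigma_L(J)$$
exists $P$-almost surely. It is the pair associated with the ergodic component of $J$, and
\begin{equation}\label{eq:means}
\E_P\,\kappa_J=\kappa,\qquad\E_P\log A_J\ge\log A .
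\end{equation}
By Theorem A, this pair is admissible, and the Lyapunov exponent of the component is
$$\gamma_J(x)=\int\log|x-t|\,d\kappa_J(t)-\log A_J .$$

\begin{lemma}\label{lem:limit}
As $L\to\infty$, $(2L)^{-1}\log(2M_L(x,J))\to\gamma_J(x)$ in $L^1(\kappa\times P)$.
\end{lemma}

{\it Proof.} Fix $x$. By the Furstenberg--Kesten theorem, applied to the ergodic components, both $i^{-1}\log\|T_{0,i}\|$ and $i^{-1}\log\|T_{-i,0}\|$ tend to $\gamma_J(x)\ge0$ almost surely. Hence so do
$$
\frac1{2L}\log\sum_{i=0}^{L+2}\|T_{0,i}\|^2\quad{\rm and}\quad\frac1{2L}\log\sum_{i=0}^{L+2}\|T_{-i,0}\|^2 .
$$
Now $M_L$ is the first of these sums, taken at $S^{-1}J$, plus the second one, taken at $S^{L+1}J$. Since $P$ and $\gamma_J(x)$ are invariant, we get convergence in $P$-probability for each $x$, and thus in the measure $\kappa\times P$. Uniform integrability follows from (\ref{eq:M}), as $\log a_0\in L^1(P)$. \qed

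The main step is

\begin{proposition}\label{prop:2}
For $P$-almost every $J$, we have $\gamma\,d\kappa_J\le\gamma_J\,d\kappa$ on $[0,1]$.
\end{proposition}

{\it Proof.} Take a $1$-Lipschitz function $\Phi:X\to[0,1]$, a continuous function $\varphi:[0,1]\to[0,1]$, and a continuous function $f\ge0$ on $[0,1]$. Fix $L$ and $\epsilon>0$. Consider the open set
$$O=\{J\in\cJ:\ a_i>e^{-\epsilon L},\ -1\le i\le L+1\}$$
and the finite constants
$$H=\sup_{[0,1]\times O}2\log M_L,\qquad\delta=17/L+12\epsilon .$$

1) {\sl Averaging for finite $N$.} Let $1\le n\le N-L-3$. Write $\Phi_n=\Phi(\sigma_L(S^nJ^N))$, and let $\chi_n$ be the indicator of the event $S^nJ^N\in O$. Denote by $Q_j$ the event
$$
g_j(n,L)\le H,\qquad g_j(n,1)\le13+12\epsilon L,\qquad g_j(n+L,1)\le13+12\epsilon L .
$$
By Lemma \ref{lem:one}, it does not depend on $w_j$. For $J\in O$, (\ref{eq:M}) shows that $M_1(x,J)$ and $M_1(x,S^LJ)$ are at most $512\,e^{6\epsilon L}$. So, by Lemma \ref{lem:transfer}, $\chi_n\le1_{Q_j}$.

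Let $\Phi_n^*$ be the supremum of $\Phi_n$ over $w_j>0$. On $Q_j$, bound (\ref{eq:osc}) gives $\Phi_n^*\le\Phi_n+\delta$ for every value of $w_j$. By (\ref{eq:ray}) and (\ref{eq:int}),
\begin{eqnarray*}
\gamma(x_j)\,\E_j[\chi_n\Phi_nm_j]&\le&\frac1{2N}\,1_{Q_j}\,\Phi_n^*\,g_j(n,L)\\
&\le&\frac1{2N}\,\E_j\big[(\Phi_n+\delta)\min\{g_j(n,L),H\}\big].
\end{eqnarray*}
Multiply this by $\varphi(x_j)/L$, take expectations and sum over $j$. Put $W=\min\{\log(2M_L),H\}$. By (\ref{eq:block}) and Lemma \ref{lem:transfer},
\begin{eqnarray}
\lefteqn{\E\Big[\chi_n\Phi_n\int\varphi\gamma\,d\kappa_{S^nJ^N,L}\Big]}\nonumber\\
&\le&\E\Big[(\Phi_n+\delta)\int\varphi(x)\frac{W(x,S^nJ^N)}{2L}\,d\lambda_N(x)\Big]+\frac{3(1+\delta)H}{2N}.\label{eq:finite}
\end{eqnarray}

2) {\sl The limit $N\to\infty$.} Sum (\ref{eq:finite}) over $n$, divide by $N$, and replace $\gamma$ by $f$ by means of (\ref{eq:approx}). All the integrands are bounded, so the $L+3$ omitted values of $n$ do not affect the limit.

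On the left we obtain the $P_N$-integral of a bounded lower semicontinuous function. On the right, $W$ is continuous on the compact set $[0,1]\times\cJ$. Therefore $\lambda_N$ can be replaced by $\kappa$, with an error tending to zero uniformly in $J$ and $\tau$. We arrive at
\begin{eqnarray}
\lefteqn{\E_P\Big[1_O\,\Phi(\sigma_L)\int\varphi f\,d\kappa_{J,L}\Big]}\nonumber\\
&\le&\E_P\Big[(\Phi(\sigma_L)+\delta)\int\varphi\,\frac{\log(2M_L)}{2L}\,d\kappa\Big]+\|f-\gamma\|_{L^1(\kappa)}.\label{eq:infinite}
\end{eqnarray}

3) {\sl The limit $L\to\infty$.} Since $\log a_0$ is integrable,
$$1-P(O)\le(L+3)\,P\{|\log a_0|\ge\epsilon L\}\to0 .$$
Let $L\to\infty$ in (\ref{eq:infinite}), using Lemma \ref{lem:limit}, and then let $\epsilon\to0$. After that, let $f\to\gamma$ in $L^1(\kappa)$; the left hand side converges because $\E_P\kappa_J=\kappa$. The result is
$$
\E_P\Big[\Phi(\sigma(J))\Big(\int\varphi\gamma\,d\kappa_J-\int\varphi\gamma_J\,d\kappa\Big)\Big]\le0 .
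$$
The difference of the two integrals is an integrable Borel function of $\sigma(J)$. Positive multiples of the functions $\Phi$ are dense among the nonnegative continuous functions on $X$. Hence this difference is nonpositive almost surely. It remains to let $\varphi$ run over a countable dense set. \qed

\begin{lemma}\label{lem:rigid}
Let $(\kappa,A)$ and $(\kappa',A')$ be admissible pairs, and let $\gamma,\gamma'$ be the corresponding functions (\ref{eq:adm}). If $\gamma\,d\kappa'=\gamma'\,d\kappa$, then the pairs coincide.
\end{lemma}

{\it Proof.} Both measures have mass $1$ and locally bounded potentials, hence finite energy. By positivity of the logarithmic energy \cite[Lemma I.1.8]{ST},
$$
I:=\int(\gamma'-\gamma)\,d(\kappa'-\kappa)=\iint\log|x-t|\,d(\kappa'-\kappa)(t)\,d(\kappa'-\kappa)(x)\le0,
$$
with equality only if $\kappa'=\kappa$. On the set $\{\gamma>0\}$ we have $d\kappa'=(\gamma'/\gamma)\,d\kappa$, and on $\{\gamma=0\}$ we have $\gamma'\,d\kappa=0$. Therefore
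$$
I=\int_{\{\gamma>0\}}\frac{(\gamma'-\gamma)^2}\gamma\,d\kappa+\int_{\{\gamma=0\}}\gamma'\,d\kappa'\ge0 .
$$
So $\kappa'=\kappa$. Then $\gamma'-\gamma$ is the constant $\log(A/A')$, and the hypothesis forces it to be zero. \qed

Now we complete the proof of Theorem \ref{th:1}. By (\ref{eq:means}) and Fubini's theorem,
$$
\E_P\int\gamma_J\,d\kappa\le\int\gamma\,d\kappa=\E_P\int\gamma\,d\kappa_J .
$$
Thus the inequality in Proposition \ref{prop:2} is an equality almost surely. By Lemma \ref{lem:rigid}, $(\kappa_J,A_J)=(\kappa,A)$ almost surely. In other words, almost every ergodic component of $P$ is an ergodic family with the prescribed pair. \qed

\section{Proof of Theorem \ref{th:2}}

By (\ref{eq:ray}) and the second relation in (\ref{eq:int}), every block satisfies
\begin{equation}\label{eq:loc}
\E\sum_j\gamma(x_j)\,m_j(1-m_j)\le1 .
\end{equation}
For a continuous $f\ge0$ on $[0,1]$, consider the bounded function
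$$
\Delta_L(J)=\int f\,d\kappa_{J,L}-L\sum_xf(x)\,\kappa_{J,L}(\{x\})^2,\qquad J\in\cJ .
$$
The sum is the integral of $f$ over the diagonal of $[0,1]^2$ with respect to $\kappa_{J,L}\times\kappa_{J,L}$. As the diagonal is closed, $\Delta_L$ is lower semicontinuous. By (\ref{eq:block}),
$$\Delta_L(S^nJ^N)=\frac1L\sum_jf(x_j)\,m_j(1-m_j).$$
Averaging over $n$, using (\ref{eq:loc}) and (\ref{eq:approx}), and letting $N\to\infty$, we get
$$\E_P\Delta_L\le L^{-1}+\|f-\gamma\|_{L^1(\kappa)} .$$

For $P$-almost every $J$, all $a_n$ are positive. The eigenvalues of such a matrix are simple, since the Wronskian of two $\ell^2$ solutions is constant and tends to zero. Hence $L\,\kappa_{J,L}(\{x\})\le1$ for all $x$, and so $\Delta_L(J)\ge\int f\,d\kappa^c_{J,L}$, where the superscript denotes the continuous part of a measure. By invariance of $P$,
$$\E_P\int f\,d\mu^c_{J,0}\le L^{-1}+\|f-\gamma\|_{L^1(\kappa)} .$$
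Let $L\to\infty$, and then $f\to\gamma$ in $L^1(\kappa)$. Since $\E_P\mu^c_{J,0}\le\kappa$, we obtain $\E_P\int\gamma\,d\mu^c_{J,0}=0$.

Thus, $P$-almost surely, $\mu^c_{J,n}(\{\gamma>0\})=0$ for all $n$. This property passes to almost every ergodic component of $P$. We choose a component which has it and also has the pair $(\kappa,A)$. \qed

\section{Proofs of Theorems \ref{th:3} and \ref{th:4}}

{\it Proof of Theorem \ref{th:3}.} The spectrum of an ergodic family is the support of the measure $\kappa_P$, which has finite energy. The absolutely continuous spectrum is the support of an absolutely continuous measure. This proves the necessity.

For a compact set $K\subset\R$ of positive capacity, let $\omega_K$ be its equilibrium measure and
$$\Gamma_K(z)=\int\log|z-t|\,d\omega_K(t)-\log{\rm cap}\,K .$$
By Frostman's theorem, $\Gamma_K\ge0$ everywhere, and $\Gamma_K=0$ on $K$ outside a set of zero capacity. By the minimum principle, $\Gamma_K>0$ on the connected set $\C\setminus\supp\omega_K$. In particular, the assumption on $\Sigma$ implies $\supp\omega_\Sigma=\Sigma$.

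Put $\gamma=\Gamma_\Sigma+1$ if $Z=\emptyset$, and $\gamma=(\Gamma_\Sigma+\Gamma_Z)/2$ otherwise. This function has the form (\ref{eq:adm}) with $\supp\kappa=\Sigma$. It is positive outside $Z$ and vanishes almost everywhere on $Z$, so the essential closure of its zero set is $Z$. Theorems \ref{th:1}, \ref{th:2} and C give the required family. \qed

{\it Proof of Theorem \ref{th:4}.} A continuous potential of a compactly supported probability measure is bounded below, so it satisfies (\ref{eq:adm}) for small $A$. Hence (i) follows from Theorems A, D(i) and \ref{th:1}.

To prove (ii), let $F$ map $\D$ conformally onto
$$\Omega=\{re^{i\theta}:\ r<e^{-h(|\theta|/\pi)},\ |\theta|\le\pi\}\subset\D,$$
with $F(0)=0$ and $A:=F'(0)>0$. By symmetry, the function $\Theta$ of Theorem D is odd and maps $[0,\pi]$ onto itself. Define $\kappa$ by its distribution function,$$k(-2\cos\psi)=\Theta(\psi)/\pi,\qquad0\le\psi\le\pi .$$
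Then $\supp\kappa=[-2,2]$. Every $z\in\C$ has the form $z=-\zeta-\zeta^{-1}$ with $0<|\zeta|\le1$, and
$$|z+2\cos\psi|=|\zeta-e^{i\psi}|\,|\zeta-e^{-i\psi}|\,/\,|\zeta| .$$
So Theorem D(ii) gives
$$\gamma(z)=\int\log|z-t|\,d\kappa(t)-\log A=-\log|F(\zeta)|\ge0 .$$
The pair $(\kappa,A)$ is therefore admissible. Taking $\zeta=e^{i\psi}$, we see that $\gamma=h\circ k$ on $[-2,2]$. Theorem \ref{th:1} completes the proof. \qed

{\it Remark.} The construction uses the freedom in both sequences $a_n$ and $b_n$, so it does not characterize the densities of states with $a_n\equiv1$. Operators on the line are not treated here. We also leave open which admissible pairs come from almost periodic matrices.

\end{document}
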